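\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\H{\mathcal H}
\def\f{\varphi}
\def\sgn{\operatorname{sgn}}

\title{The mutual information of two balls\\ for the massless scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B_1,B_2$ be balls with disjoint closures in the time-zero hyperplane of the spacetime $\RR^{d+1}$, $d\geq 2$. We compute their vacuum mutual information for the free massless scalar field, at all radii and distances. It is a sum over angular momenta of two-interval mutual informations, each given by the Fredholm determinant of a Hankel operator with hypergeometric kernel. For odd $d$, in particular in four spacetime dimensions, the summands belong to the derivatives of the $U(1)$-current, and the determinants reduce to finite Toeplitz determinants. As an application, we prove the area law, with an explicit coefficient.
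\end{abstract}

\section{Introduction}
The entanglement entropy of a region is infinite in Quantum Field Theory, but the mutual information of two separated regions needs no cut-off. It is defined by
\[
I(B_1:B_2)=S(\f\,\|\,\f_1\otimes\f_2)\, ,
\]
where $S$ is Araki's relative entropy \cite{Ar76}, $\f$ is the vacuum state, and $\f_1,\f_2$ are its restrictions to the algebras of the two regions.

In two spacetime dimensions, this quantity is known for the massless Fermi field \cite{CH09,LX18} and for the $U(1)$-current \cite{ACHP}. See \cite{Xu26} for recent general results on chiral nets. In higher dimensions, the basic case is that of two balls for the free massless scalar field. If the radii are $R_1,R_2$ and the centres are at distance $L>R_1+R_2$, conformal invariance leaves the single parameter
\begin{equation}\label{eta}
\eta=\frac{4R_1R_2}{L^2-(R_1-R_2)^2}\in(0,1)\, .
\end{equation}
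The problem is to find $I(B_1:B_2)$ as a function of $\eta$. It has been studied numerically \cite{Sh12} and by expansions around $\eta=0$ \cite{Ca13,AF16,CCHL}. For $\eta\to1$, an area law is predicted by dimensional reduction \cite{CH09,CHMY}, and rigorous bounds for related entanglement measures are given in \cite{HS18}. The closest exact result is \cite{ACHM}, where the contribution of angular momentum zero for $d=3$ is obtained from \cite{ACHP}. To our knowledge, the full function has not been determined in any space dimension $d\geq2$.

In this paper we determine it for every $d\geq 2$. For $d=3$ the answer is
\[
I(B_1:B_2)=-\sum_{\ell=0}^\infty(2\ell+1)\left[\frac{3\ell^2+3\ell+1}{6}\log(1-\eta)+\frac\pi2\int_0^\infty\frac{\log D_{2\ell+1}(s,\eta)}{\cosh^2\pi s}\,ds\right].
\]
Here $D_{2\ell+1}(s,\eta)$ is the Toeplitz determinant of order $2\ell+1$ with symbol
\[
\big|(1-\sqrt\eta\, e^{i\theta})^{-\ell-\frac12-is}\big|^2\, .
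\]
A formula of the same kind holds for all odd $d$. For even $d$, a Fredholm determinant takes the place of the finite one (Theorem \ref{main}). We then deduce the area law: for a ball and the exterior of a concentric ball, separated by a shell of mean radius $R$ and width $\delta$,
\[
I\sim \kappa_d\,\frac{|S^{d-1}|R^{d-1}}{\delta^{d-1}}\, ,\qquad \delta/R\to0\, ,
\]
with an explicit constant $\kappa_d>0$ (Theorem \ref{area}).

We work with the nets studied by Longo and Morinelli \cite{LM24}, who build on \cite{GLW98}. They use differentiation to place the Möbius covariant nets of standard subspaces $H^{(k)}$, $k=1,2,\dots$, in a single Hilbert space. There, the subspaces of half-lines do not depend on $k$, and entropies can be compared. We use derivatives of the \emph{complex} order $k-\frac12+is$. These identify the subspace of a half-line with an $L^2$-space, for each member of a one-parameter family of scalar products that determines the mutual information. Each of two disjoint intervals is a half-line in its own Möbius coordinate, so the angle between their subspaces can be computed.

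Two further ingredients are not ours: the decomposition of the massless field into the nets $H^{(k)}$, see \cite{BDL07}, and the identity of Geronimo--Case and Borodin--Okounkov for Toeplitz determinants \cite{GC79,BO00}.

\section{Mutual information and standard subspaces}
Let $\H$ be a separable complex Hilbert space, with scalar product linear in the second variable. Given a closed real linear subspace $H$, we write $H'$ for its complement with respect to the symplectic form $\Im(\cdot,\cdot)$. We call $H$ \emph{factorial} if $H\cap H'=\{0\}$.

Let $H_1,H_2$ be factorial, with $H_1\subset H_2'$. Then $H_1\cap H_2=\{0\}$. The Weyl algebra of $H_1\oplus H_2$, with relations $W(h)W(h')=e^{-i\Im(h,h')}W(h+h')$, carries the two states
\[
\f\big(W(h_1\oplus h_2)\big)=e^{-\frac12\|h_1+h_2\|^2}\, ,\qquad
\f_\otimes\big(W(h_1\oplus h_2)\big)=e^{-\frac12\|h_1\|^2-\frac12\|h_2\|^2}\, .
\]
We set
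\[
I(H_1:H_2)=S(\f\,\|\,\f_\otimes)\, ,
\]
the relative entropy being taken on the von Neumann algebra generated in the direct sum of the two GNS representations. When it is finite, $\f$ is normal with respect to $\f_\otimes$, and this is the usual mutual information of the second quantization algebras of $H_1$ and $H_2$.

Denote by $\H^\CC$ the complexification of the \emph{real} Hilbert space underlying $\H$. For $|t|<1$, let $Q_t$ be the sesquilinear extension to $\H^\CC$ of
\[
Q_t(h,h')=\Re(h,h')+it\,\Im(h,h')\, ,\qquad h,h'\in\H\, ,
\]
and put $Q_t(h)=Q_t(h,h)$. Each $Q_t$ is a scalar product, and
\begin{equation}\label{equiv}
(1-|t|)Q_0\leq Q_t\leq(1+|t|)Q_0\, .
\end{equation}
The \emph{angle operator} $C_t:H_2^\CC\to H_1^\CC$ is the restriction of the $Q_t$-orthogonal projection onto $H_1^\CC$. Its norms and its adjoint always refer to $Q_t$. If $\sigma_j$ are its singular values, we put $\det(1-C_t^*C_t)=\prod_j(1-\sigma_j^2)$, which is zero if $C_t$ is not Hilbert--Schmidt.

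The next formula expresses $I$ as an average of the classical Gaussian informations of Gelfand and Yaglom \cite{GY59}. Related determinant formulas are used in the physics literature, see \cite{CH09,MR15}.

\begin{proposition}\label{MI}
We have
\[
I(H_1:H_2)=-\frac12\int_0^1\log\det(1-C_t^*C_t)\,dt\, .
\]
\end{proposition}
\begin{proof}
Suppose first that $H_1,H_2$ are finite-dimensional, and let $K$ be one of the symplectic spaces $H_1$, $H_2$, $H_1+H_2$. By Williamson's theorem, $K$ has a symplectic basis in which $\Re(\cdot,\cdot)$ is diagonal, with entries $\lambda_1,\lambda_1,\lambda_2,\lambda_2,\dots\geq1$. The von Neumann entropy of the corresponding Gaussian state is $S_K=\sum_j g(\lambda_j)$ \cite{HSH99}, where
\[
g(\lambda)=\frac{\lambda+1}2\log\frac{\lambda+1}2-\frac{\lambda-1}2\log\frac{\lambda-1}2
=\frac12\int_0^1\log(\lambda^2-t^2)\,dt+1-\log2\, .
\]
The Gram determinant of $Q_t$ in any symplectic basis of $K$ is $G_K(t)=\prod_j(\lambda_j^2-t^2)$. Symplectic bases of $H_1$ and $H_2$ together form one of $H_1+H_2$, so
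\[
I(H_1:H_2)=S_{H_1}+S_{H_2}-S_{H_1+H_2}=-\frac12\int_0^1\log\frac{G_{H_1+H_2}(t)}{G_{H_1}(t)\,G_{H_2}(t)}\,dt\, .
\]
By Schur's formula, the ratio equals $\det(1-C_t^*C_t)$.

In general, by factoriality, $H_i$ contains an increasing sequence of finite-dimensional symplectic subspaces $K_i^n$ with dense union. The Weyl operators are strongly continuous in both GNS representations. Hence $I(K_1^n:K_2^n)\to I(H_1:H_2)$, by the continuity of relative entropy along increasing sequences of von Neumann algebras \cite[Ch.~5]{OP93}. The angle operators of $K_1^n,K_2^n$ are compressions of $C_t$. By the min-max principle, their singular values increase to those of $C_t$. We conclude by monotone convergence.
\end{proof}

We shall use the following consequences:
\begin{itemize}
\item $I(K_1:K_2)\leq I(H_1:H_2)$ if $K_i\subset H_i$ (\emph{monotonicity});
\item $I(UH_1:UH_2)=I(H_1:H_2)$ if $U$ is unitary (\emph{invariance});
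\item $I\big(\bigoplus_nH_1^n:\bigoplus_nH_2^n\big)=\sum_nI(H_1^n:H_2^n)$ (\emph{additivity}).
\end{itemize}

\begin{lemma}\label{detbound}
If $\|C_0\|<1$ and $0\leq t<1$, then $\|C_t\|<1$ and
\[
-\log\det(1-C_t^*C_t)\leq\|C_t\|_1\Big(1+\log\frac{1+t}{1-t}-\log\big(1-\|C_0\|\big)\Big)\, ,
\]
with $\|\cdot\|_1$ the trace norm.
\end{lemma}
\begin{proof}
The number $1-\|C_t\|$ is the infimum of $Q_t(h_1+h_2)/\big(Q_t(h_1)+Q_t(h_2)\big)$ over $h_i\in H_i^\CC$. Thus \eqref{equiv} gives
\[
1-\|C_t\|\geq\frac{1-t}{1+t}\,\big(1-\|C_0\|\big)\, .
\]
For $0\leq\sigma\leq q<1$, $q>0$, convexity gives
\[
-\log(1-\sigma^2)\leq-\log(1-\sigma)\leq-\frac\sigma q\log(1-q)\leq\sigma\big(1-\log(1-q)\big)\, .
\]
Take $q=\|C_t\|$ and sum over the singular values.
\end{proof}

\section{The derivatives of the $U(1)$-current}
We need the nets of \cite{GLW98,LM24} also for non-integer weight. Let $k\geq\frac12$ be real, and put
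\[
\nu=k-\tfrac12\, ,\qquad \H^{(k)}=L^2\big(\RR_+,\pi^{-1}p^{2\nu}dp\big)\, .
\]
We identify a real test function $f$ on $\RR$ with the vector $\hat f|_{\RR_+}\in\H^{(k)}$, where $\hat f(p)=\int f(x)e^{ipx}dx$. Then
\begin{equation}\label{kernel}
(f,g)=\frac{\Gamma(2k)}\pi\iint f(x)g(y)\big(0^+-i(y-x)\big)^{-2k}dx\,dy\, .
\end{equation}
If $J\subset\RR$ is an open interval, possibly a half-line, $H^{(k)}(J)$ is the closure of the real test functions supported in $J$. Complex test functions are regarded as elements of the complexification, and for them
\begin{equation}\label{Qt}
Q_t(f)=\frac1{2\pi}\int_\RR|p|^{2\nu}(1+t\sgn p)\,|\hat f(p)|^2dp\, .
\end{equation}
The weight $k=1$ gives the $U(1)$-current, and the higher integer weights give its derivatives.

\begin{lemma}\label{cov}
Let $\gamma$ be an increasing Möbius map of an interval $J\subset\RR$ onto an interval $\gamma J\subset\RR$. The formula $(U_\gamma f)(\gamma x)=\gamma'(x)^{k-1}f(x)$, $f\in C_0^\infty(J)$, defines a unitary on $\H^{(k)}$, and $U_\gamma H^{(k)}(J_0)=H^{(k)}(\gamma J_0)$ for all intervals $J_0\subset J$.
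\end{lemma}
\begin{proof}
The map preserves \eqref{kernel}, because $\gamma y-\gamma x=\sqrt{\gamma'(x)\gamma'(y)}\,(y-x)$ on $J$. It remains to see that the test functions in an interval have dense complex span. If $\psi$ is orthogonal to them, then $\int_0^\infty p^{2\nu}\overline{\psi(p)}e^{ipx}dp$ vanishes on that interval. It is the boundary value of a function holomorphic in the upper half-plane, so $\psi=0$.
\end{proof}

\subsection{Half-lines and derivatives of complex order}
From now on, with $s\geq0$,
\[
t=\tanh\pi s\, ,\qquad\zeta=\nu+is\, .
\]
We denote by $\partial^\zeta$ the Fourier multiplier $(-ip)^\zeta$, with the principal branch.

\begin{lemma}\label{half}
Let $c\in\RR$. The map $f\mapsto(\cosh\pi s)^{-1/2}\,\partial^\zeta f$ extends to a unitary from $\big(H^{(k)}(c,\infty)^\CC,Q_t\big)$ onto $L^2(c,\infty)$. If $c>0$, $\lambda>k$ and $f\in C_0^\infty(c,\infty)$, then
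\begin{equation}\label{moments}
\int f(y)\,y^{-\lambda}dy=\frac{\Gamma(\lambda-\zeta)}{\Gamma(\lambda)}\int_c^\infty(\partial^\zeta f)(y)\,y^{\zeta-\lambda}dy\, .
\end{equation}
\end{lemma}
\begin{proof}
For real $p$ we have
\[
|(-ip)^\zeta|^2=|p|^{2\nu}e^{\pi s\sgn p}=\cosh(\pi s)\,|p|^{2\nu}(1+t\sgn p)\, ,
\]
so the map is isometric by \eqref{Qt}.

To find its range, we may take $c=0$. Fix an integer $N>\nu$ and write
\[
(-ip)^\zeta=w(p)(1-ip)^N\, ,\qquad w(p)=(-ip)^\zeta(1-ip)^{-N}\, .
\]
The space $(1+\partial)^NC_0^\infty(\RR_+)$ is dense in $L^2(\RR_+)$, since $(1-\partial)^N\psi=0$ has no non-zero solution in $L^2(\RR_+)$. The function $w$ is bounded and holomorphic in the upper half-plane. It is outer, because $\log w$ is a linear combination of logarithms of functions with positive real part, and so lies in the class $H^1$ of the disc after a Cayley transform. Multiplication by $w$ therefore preserves the Hardy space, which is the Fourier image of $L^2(\RR_+)$, and has dense range in it. This proves the first statement.

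For $u>0$, evaluation at $p=iu$ gives
\[
\int f(y)e^{-uy}dy=u^{-\zeta}\int(\partial^\zeta f)(y)e^{-uy}dy\, .
\]
Integration against $u^{\lambda-1}du/\Gamma(\lambda)$ yields \eqref{moments}. Fubini's theorem applies because $y^{\nu-\lambda}\in L^2(c,\infty)$.
\end{proof}

\begin{corollary}\label{dual}
$H^{(k)}(J)$ is factorial if $J$ is a half-line or a bounded interval, and
\[
H^{(k)}(-\infty,c)'=e^{-i\pi k}H^{(k)}(c,\infty)\, .
\]
\end{corollary}
\begin{proof}
Multiplication by $p^\nu=e^{i\pi\nu/2}(-ip)^\nu$ is a unitary from $\H^{(k)}$ onto $\H^{(1/2)}$. By Lemma \ref{half} with $s=0$, and by reflection, it maps
\[
H^{(k)}(c,\infty)\ \text{ onto }\ e^{i\pi\nu/2}H^{(1/2)}(c,\infty)\, ,\qquad
H^{(k)}(-\infty,c)\ \text{ onto }\ e^{-i\pi\nu/2}H^{(1/2)}(-\infty,c)\, .
\]
As a real Hilbert space, $\H^{(1/2)}$ is $L^2(\RR;\RR)$, where the subspaces of the two half-lines are orthogonal complements. Since $H'=iH^{\perp_\RR}$, the stated identity follows.

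The symplectic form on $H^{(1/2)}(\RR_+)$ is given by the Hilbert transform compressed to $\RR_+$. In Mellin transform this is multiplication by a hyperbolic tangent, up to a phase, so it is injective. Hence the half-line subspaces are factorial. By Lemma \ref{cov}, so are those of bounded intervals.
\end{proof}

\subsection{The two-interval information}
For $0<a<b$, we define
\[
I_k(\eta)=I\big(H^{(k)}(-a,a):H^{(k)}(-b,b)'\big)\, ,\qquad\eta=\frac{4ab}{(a+b)^2}\, .
\]
Put $r=\sqrt\eta$. There is an increasing Möbius map of $(-b,b)$ onto $(-\infty,1/r)$ that takes $(-a,a)$ onto $(0,r)$, as the cross ratios agree. By Lemma \ref{cov} and Corollary \ref{dual},
\begin{equation}\label{pair}
I_k(\eta)=I(H_1:H_2)\, ,\qquad H_1=H^{(k)}(0,r)\, ,\quad H_2=e^{-i\pi k}H^{(k)}(1/r,\infty)\, .
\end{equation}
So $I_k$ depends only on $\eta$. For integer $k$, it is the mutual information of two intervals with cross ratio $\eta$ for the net $H^{(k)}$. The comparison argument of \cite{LM24} applies to it.

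\begin{proposition}\label{mono}
$I_{k+1}(\eta)\leq I_k(\eta)$.
\end{proposition}
\begin{proof}
Differentiation extends to a unitary from $\H^{(k+1)}$ onto $\H^{(k)}$. It maps $H^{(k+1)}(0,r)$ into $H^{(k)}(0,r)$. By Lemma \ref{half}, it maps $H^{(k+1)}(1/r,\infty)$ onto $H^{(k)}(1/r,\infty)$. Now use \eqref{pair} and monotonicity.
\end{proof}

\section{Computation for two intervals}
\subsection{The angle operator}
For $\mu>0$, let $e_\mu(x)=e^{-\mu x}\in L^2(\RR_+)$. We define the operator
\begin{equation}\label{A}
A_{k,s}(\eta)=\sum_{m=0}^\infty c_m\,\eta^{m+k}\,|e_{m+k}\rangle\langle e_{m+k}|\, ,\qquad
c_m=\frac{\cosh\pi s}\pi\,\frac{\Gamma(m+k+\frac12-is)^2}{m!\;\Gamma(m+2k)}\, .
\end{equation}
The sequence $c_m$ is bounded, so the series converges in trace norm. Equivalently, $A_{k,s}(\eta)$ is the Hankel operator on $L^2(\RR_+)$ with kernel $h(x+y)$, where
\[
h(x)=c_0\,(\eta e^{-x})^k\,{}_2F_1\big(k+\tfrac12-is,\,k+\tfrac12-is;\,2k;\,\eta e^{-x}\big)\, .
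\]

\begin{theorem}\label{hankel}
The angle operator $C_t$ of the pair \eqref{pair} has the same singular values as $A_{k,s}(\eta)$. Therefore
\begin{equation}\label{Ik}
I_k(\eta)=-\frac\pi2\int_0^\infty\log\det\big(1-A_{k,s}(\eta)^*A_{k,s}(\eta)\big)\,\frac{ds}{\cosh^2\pi s}\, .
\end{equation}
\end{theorem}
\begin{proof}
Let $f\in C_0^\infty(0,r)$ and $g\in C_0^\infty(1/r,\infty)$. If $f,g$ are real, \eqref{kernel} shows that $(f,e^{-i\pi k}g)$ is real. For complex $f,g$, let $g^\sharp\in H_2^\CC$ be the image of $g$ under the complexification of the unitary $e^{-i\pi k}$. Then $Q_t(g^\sharp)=Q_t(g)$ and
\[
Q_t(f,g^\sharp)=\frac{\Gamma(2k)}\pi\iint\overline{f(x)}\,g(y)\,(y-x)^{-2k}dx\,dy\, .
\]

We now turn $(0,r)$ into a half-line too. Put
\[
F(u)=u^{2k-2}\,\overline{f(1/u)}\, ,\qquad u>1/r\, .
\]
The function $F$ arises from $f$ by applying $U_\gamma$ with $\gamma x=-1/x$, then a reflection, then complex conjugation. By \eqref{Qt}, each of the last two operations exchanges $Q_t$ and $Q_{-t}$. So $Q_t(F)=Q_t(f)$. Changing variable and using the binomial series, we get
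\begin{align*}
Q_t(f,g^\sharp)&=\frac{\Gamma(2k)}\pi\iint F(u)g(y)\,(uy-1)^{-2k}du\,dy\\
&=\frac1\pi\sum_{m=0}^\infty\frac{\Gamma(m+2k)}{m!}\int F(u)u^{-m-2k}du\int g(y)y^{-m-2k}dy\, .
\end{align*}

Define $\psi_g\in L^2(\RR_+)$ by
\[
\psi_g(x)=(\cosh\pi s)^{-1/2}\,y^{\frac12+is}\,(\partial^\zeta g)(y)\, ,\qquad y=e^x/r\, ,
\]
and define $\psi_F$ in the same way. By Lemma \ref{half}, the maps $g^\sharp\mapsto\psi_g$ and $f\mapsto\overline{\psi_F}$ extend to unitaries from $H_2^\CC$ and $H_1^\CC$ onto $L^2(\RR_+)$. Since $2k-\zeta=k+\frac12-is$, formula \eqref{moments} reads
\[
\int g(y)y^{-m-2k}dy=(\cosh\pi s)^{1/2}\,\frac{\Gamma(m+k+\frac12-is)}{\Gamma(m+2k)}\,r^{m+k}\int_0^\infty\psi_g\,e_{m+k}\,dx\, .
\]
The same holds for $F$. Therefore
\[
Q_t(f,g^\sharp)=\big(\overline{\psi_F},A_{k,s}(\eta)\psi_g\big)_{L^2}\, ,
\]
which proves the first statement. Formula \eqref{Ik} follows from Proposition \ref{MI}, with $dt=\pi\,ds/\cosh^2\pi s$.
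\end{proof}

\subsection{Integer weight}
For integer $k$, the Fredholm determinant is a finite one. Consider the positive function on the unit circle
\[
\phi=\phi_+\phi_-\, ,\qquad\phi_+(w)=(1-rw)^{-\zeta}\, ,\quad\phi_-(w)=(1-r/w)^{-\bar\zeta}\, .
\]
With $(z)_j$ the rising factorial, its Fourier coefficients are
\[
\phi_j=\overline{\phi_{-j}}=\frac{(\zeta)_j}{j!}\,\eta^{j/2}\,{}_2F_1(\zeta+j,\bar\zeta;j+1;\eta)\, ,\qquad j\geq0\, .
\]
We set
\[
D_{2k-1}(s,\eta)=\det(\phi_{i-j})_{i,j=1}^{2k-1}\, ,\qquad\zeta=k-\tfrac12+is\, .
\]

We recall the identity of \cite{GC79,BO00}, see also \cite{BW00}. Suppose that $\log\phi$ is analytic near the circle and has mean zero. Let $\log\phi_+$ and $\log\phi_-$ be its positive and negative frequency parts, and put $\beta=\phi_-/\phi_+$. Then
\begin{equation}\label{BO}
\det(\phi_{i-j})_{i,j=1}^n=\exp\Big(\sum_{j\geq1}j(\log\phi)_j(\log\phi)_{-j}\Big)\det(1-M\tilde M)\, ,
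\end{equation}
where $M_{ij}=\beta_{n+1+i+j}$ and $\tilde M_{ij}=(\beta^{-1})_{-n-1-i-j}$, $i,j\geq0$.

\begin{theorem}\label{toeplitz}
If $k$ is a positive integer, then
\[
\det\big(1-A_{k,s}(\eta)^*A_{k,s}(\eta)\big)=(1-\eta)^{(k-\frac12)^2+s^2}\,D_{2k-1}(s,\eta)\, .
\]
Consequently,
\begin{equation}\label{IkT}
I_k(\eta)=-\frac{3k^2-3k+1}6\log(1-\eta)-\frac\pi2\int_0^\infty\frac{\log D_{2k-1}(s,\eta)}{\cosh^2\pi s}\,ds\, .
\end{equation}
\end{theorem}
\begin{proof}
The Gram matrix of the vectors $r^{m+k}e_{m+k}$ is
\[
G_{ij}=\frac{r^{2k+i+j}}{2k+i+j}\, ,\qquad i,j\geq0\, .
\]
We regard sequences as diagonal matrices, and a bar denotes the entrywise conjugate. By \eqref{A} and the cyclicity of the determinant,
\begin{equation}\label{cG}
\det(1-A_{k,s}^*A_{k,s})=\det(1-\bar c\,G\,c\,G)\, .
\end{equation}

Apply \eqref{BO} with $n=2k-1$. The exponential factor is $(1-\eta)^{-|\zeta|^2}$. Moreover $\tilde M=\bar M$, as $|\beta|=1$ on the circle. So we must show that $\det(1-M\bar M)$ equals \eqref{cG}.

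Let $a_j=(-\zeta)_j/j!$ and $b_j=(\zeta)_j/j!$ be the Taylor coefficients of $(1-x)^\zeta$ and $(1-x)^{-\zeta}$. Define a Hankel matrix $X$ and a lower triangular Toeplitz matrix $T$ by
\[
X_{ij}=a_{2k+i+j}\,r^{2k+i+j}\, ,\qquad T_{ij}=b_{i-j}\,r^{i-j}\quad(i\geq j)\, .
\]
Since $\beta=(1-rw)^\zeta(1-r/w)^{-\bar\zeta}$, we have $M=X\bar T$. Thus
\[
\det(1-M\bar M)=\det\big(1-(TX)\overline{(TX)}\big)\, .
\]
The entries of $TX$ are computed by the identity
\[
\sum_{l=0}^ib_l\,a_{N-l}=\frac{N-i}N\,a_{N-i}\,\frac{(\zeta+1)_i}{i!}\, ,\qquad0\leq i<N\, ,
\]
which follows by induction on $i$ from $(j+1)a_{j+1}=(j-\zeta)a_j$. With $N=2k+i+j$, it gives
\[
(TX)_{ij}=u_i\,G_{ij}\,v_j\, ,\qquad u_i=\frac{(\zeta+1)_i}{i!}\, ,\quad v_j=\frac{(-\zeta)_{2k+j}}{\Gamma(2k+j)}\, .
\]
The sequences $u,v$ grow at most polynomially and $G$ decays exponentially, so we may permute the factors cyclically:
\[
\det(1-M\bar M)=\det(1-\bar q\,G\,q\,G)\, ,\qquad q_j=v_j\bar u_j\, .
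\]
As $2k-\zeta=1+\bar\zeta=k+\frac12-is$, we find
\[
q_j=\frac{\pi}{\cosh(\pi s)\,\Gamma(-\zeta)\,\Gamma(1+\bar\zeta)}\;c_j\, .
\]
The constant in front of $c_j$ has modulus $|\sin\pi\zeta|/\cosh\pi s$. This equals $1$ because $k$ is an integer, and the first formula follows.

Formula \eqref{IkT} now comes from \eqref{Ik}, since $\pi\int_0^\infty\cosh^{-2}(\pi s)\,ds=1$ and $\pi\int_0^\infty s^2\cosh^{-2}(\pi s)\,ds=\frac1{12}$.
\end{proof}

For $k=1$, we have $D_1={}_2F_1(\frac12+is,\frac12-is;1;\eta)$. This is the case computed in \cite{ACHP}, where the integral is written in a different form. As $D_1\geq1$, Proposition \ref{mono} gives a bound that does not depend on the weight.

\begin{corollary}
For every positive integer $k$, we have $I_k(\eta)\leq-\frac16\log(1-\eta)$.
\end{corollary}

Toeplitz determinants with the symbol $\phi$ occur in the theory of random partitions \cite{BO00,BOl00}. Similar Fredholm determinants occur for the Dirac operator on the hyperbolic disc \cite{PBT94}. We shall not need these connections.

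\subsection{Estimates}
We return to real $k\geq\frac12$, and put
\[
\tau=-\log\eta\, ,\qquad x=2\nu\sqrt\tau\, .
\]
Let $K_0$ be the Macdonald function.

\begin{lemma}\label{est}
If $k>\frac12$, then
\begin{equation}\label{dom}
-\log\det(1-A_{k,s}^*A_{k,s})\leq\cosh(\pi s)\,K_0(x/3)\,\big(1+2\pi s-\log(1-e^{-x/2})\big)\, .
\end{equation}
Hence $I_k(\eta)\leq\Phi(x)$, where
\[
\Phi(x)=C\,K_0(x/3)\big(1-\log(1-e^{-x/2})\big)
\]
and $C$ is an absolute constant. For every $k\geq\frac12$, $I_k(\eta)$ is finite and is $O(\log^2(1-\eta))$ as $\eta\to1$.
\end{lemma}
\begin{proof}
Write $\mu=m+k$ and $Y=\mu+\frac12\leq2\mu$. Euler's product gives
\begin{equation}\label{prod}
\frac{\Gamma(Y)^2}{m!\,\Gamma(m+2k)}=\frac{\Gamma(Y)^2}{\Gamma(Y-\nu)\Gamma(Y+\nu)}=\prod_{j\geq0}\Big(1-\frac{\nu^2}{(Y+j)^2}\Big)\leq e^{-\nu^2/Y}\, .
\end{equation}
Since $|\Gamma(Y-is)|\leq\Gamma(Y)$, we obtain
\begin{equation}\label{cm}
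|c_m|\,\eta^\mu\leq\frac{\cosh\pi s}\pi\exp\Big(-\frac{\nu^2}{2\mu}-\tau\mu\Big)\, .
\end{equation}

The operator $\sum_m|e_{m+k}\rangle\langle e_{m+k}|$ has a positive kernel bounded by $1/(y+y')$. By Hilbert's inequality its norm is at most $\pi$. The exponential in \eqref{cm} is at most $e^{-x/2}$, and also at most $\sqrt\eta$. Therefore
\begin{equation}\label{gap}
\|A_{k,0}\|\leq\min\big(e^{-x/2},\sqrt\eta\big)\, .
\end{equation}

Next, $\|e_\mu\|^2=1/(2\mu)$. For $\mu'\in[\mu,\mu+1]$ we have $\mu\leq\mu'\leq3\mu$, so
\begin{equation}\label{step}
\frac{|c_m|\,\eta^\mu}{2\mu}\leq\frac{3\cosh\pi s}{2\pi\mu'}\exp\Big(-\frac{\nu^2}{2\mu'}-\frac{\tau\mu'}3\Big)\, .
\end{equation}
Integrating in $\mu'$, we get for $\nu>0$
\[
\|A_{k,s}\|_1\leq\frac3\pi\cosh(\pi s)K_0(x/\sqrt6)\leq\cosh(\pi s)K_0(x/3)\, .
\]
Now \eqref{dom} follows from Lemma \ref{detbound} and Theorem \ref{hankel}, because $\log\frac{1+t}{1-t}=2\pi s$. The bound by $\Phi$ follows from \eqref{Ik}.

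For the last statement, \eqref{cm} also gives
\[
\|A_{k,s}\|_1\leq\frac{\cosh\pi s}{2\pi}\sum_{m\geq0}\frac{\eta^{m+1/2}}{m+\frac12}=\frac{\cosh\pi s}{2\pi}\log\frac{1+\sqrt\eta}{1-\sqrt\eta}\, .
\]
Use this in Lemma \ref{detbound}, together with the second bound in \eqref{gap}.
\end{proof}

\section{Two balls}
Let $d\geq2$. The one-particle space of the massless scalar field is $\H=L^2(\RR^d,d^dp/|p|)$. Real Cauchy data $(f,g)$ give the vector $\hat g-i|p|\hat f$. For an open set $B\subset\RR^d$, $H(B)$ is the closure of the vectors with $f,g\in C_0^\infty(B)$, and
\[
I(B_1:B_2)=I\big(H(B_1):H(B_2)\big)\, .
\]
We use two classical facts, see \cite{Ar63,HL82,LM23}. Here $B$ is a ball or the exterior of a ball.
\begin{itemize}
\item $H(B)'=H(\RR^d\smallsetminus\bar B)$ (\emph{Haag duality}).
\item Every Möbius transformation $\gamma$ of $\RR^d\cup\{\infty\}$ acts unitarily on $\H$, with $f$ and $g$ transforming as densities of weights $\frac{d-1}2$ and $\frac{d+1}2$. It maps $H(B)$ onto $H(\gamma B)$ (\emph{conformal covariance}).
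\end{itemize}
Put
\[
k_\ell=\ell+\frac{d-1}2\, ,\qquad\ell=0,1,2,\dots\, ,
\]
and let $N_\ell$ be the dimension of the space of spherical harmonics of degree $\ell$ on $S^{d-1}$. Thus $N_\ell\sim2\ell^{d-2}/(d-2)!$ as $\ell\to\infty$. The following decomposition is known, cf.\ \cite{BDL07}; we include a proof that covers all $d$.

\begin{proposition}\label{decomp}
There is a unitary from $\H$ onto $\bigoplus_\ell\big(\H^{(k_\ell)}\big)^{\oplus N_\ell}$ that maps
\[
H(\{|x|<R\})\quad\text{onto}\quad\bigoplus_\ell H^{(k_\ell)}(-R,R)^{\oplus N_\ell}
\]
for every $R>0$.
\end{proposition}
\begin{proof}
Choose an orthonormal basis of $L^2(S^{d-1})$ made of real homogeneous harmonic polynomials $P$. Every vector of $\H$ is an orthogonal sum of terms $(-i)^\ell P(p)\Psi(|p|)$, with $\ell=\deg P$. The squared norm of such a term is $\int_0^\infty\omega^{2\ell+d-2}|\Psi(\omega)|^2d\omega$. Since $2\ell+d-2=2k_\ell-1$, the maps to $\sqrt\pi\,\Psi$ define the required unitary.

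The $P$-component of a real test function in the ball has the form $P(x)u(|x|^2)$, with $u$ smooth and vanishing near $[R^2,\infty)$. Now $P(\partial)\,u_0(|x|^2)=2^\ell P(x)u_0^{(\ell)}(|x|^2)$, and $u$ can be integrated $\ell$ times starting from $R^2$. So these components are exactly the functions $P(\partial)f_0$, with $f_0$ a real radial test function in the ball.

For the data $f=P(\partial)f_0$, $g=P(\partial)g_0$, we have $\Psi(\omega)=\hat g_0(\omega)-i\omega\hat f_0(\omega)$. By the Paley--Wiener theorem for radial functions, $\hat f_0$ and $\hat g_0$ range over the one-dimensional Fourier transforms of the even real test functions on $(-R,R)$. Every odd test function on $(-R,R)$ is the derivative of an even one. Hence $\Psi$ ranges over the Fourier transforms of all real test functions on $(-R,R)$.
\end{proof}

\begin{theorem}\label{main}
Let $d\geq2$, and let $B_1,B_2\subset\RR^d$ be balls with disjoint closures, with $\eta$ given by \eqref{eta}. The mutual information is finite, and
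\begin{equation}\label{sum}
I(B_1:B_2)=\sum_{\ell=0}^\infty N_\ell\,I_{k_\ell}(\eta)\, .
\end{equation}
Here $I_k$ is given by \eqref{Ik}. If $d$ is odd, it is also given by \eqref{IkT}.

The same formula holds for $B_1=\{|x|<a\}$ and $B_2=\{|x|>b\}$, $a<b$, with $\eta=4ab/(a+b)^2$.
\end{theorem}
\begin{proof}
In the concentric case, $H(B_2)=H(\{|x|<b\})'$ by duality. So \eqref{sum} follows from Proposition \ref{decomp}, additivity, and the definition of $I_k$. The series converges by Lemma \ref{est}, as $\Phi$ decays exponentially. If $d$ is odd, every $k_\ell$ is an integer and Theorem \ref{toeplitz} applies.

Two balls with disjoint closures can be brought to the concentric position by a Möbius transformation. The inversive distance is preserved:
\[
\frac{L^2-R_1^2-R_2^2}{2R_1R_2}=\frac{a^2+b^2}{2ab}\, .
\]
This says that the two expressions for $\eta$ agree, and conformal covariance concludes the proof.
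\end{proof}

For $d=3$, we have $N_\ell=2\ell+1$ and $k_\ell=\ell+1$, which gives the formula in the introduction.

As a check, keep only the term $m=0$ in \eqref{A} and expand the logarithm in \eqref{Ik} to first order. By Barnes' lemma, this gives
\[
\frac{\eta^{2k}}{2\pi\,\Gamma(2k+1)^2}\int_0^\infty\big|\Gamma(k+\tfrac12+is)\big|^4ds=\frac{\Gamma(2k+1)^2}{2\,\Gamma(4k+2)}\,\eta^{2k}\, .
\]
For $k=k_0$, this is the long-distance term found by the replica method in \cite{Ca13,AF16}. It equals $\eta/12$ for $d=2$ and $\eta^2/60$ for $d=3$.

\section{The area law}
We now let $\eta\to1$. The sum \eqref{sum} is then dominated by weights of order $(1-\eta)^{-1/2}$.

Let $p_y$ be the orthogonal projection of $L^2(\RR_+)$ onto $\CC e_y$. For $x>0$, define the trace class operator
\[
A_{\infty,s}(x)=\frac{\cosh\pi s}{2\pi}\int_0^\infty y^{-2is}\,e^{-\frac x2(y+1/y)}\,p_y\,\frac{dy}y\, ,
\]
and put
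\[
I_\infty(x)=-\frac\pi2\int_0^\infty\log\det\big(1-A_{\infty,s}(x)^*A_{\infty,s}(x)\big)\,\frac{ds}{\cosh^2\pi s}\, .
\]

\begin{lemma}\label{scaling}
If $k\to\infty$ and $\eta\to1$ in such a way that $2\nu\sqrt\tau\to x>0$, then $I_k(\eta)\to I_\infty(x)$. Moreover, $0<I_\infty(x)\leq\Phi(x)$.
\end{lemma}
\begin{proof}
Put $\Lambda=\nu/\sqrt\tau$. A dilation of $L^2(\RR_+)$ takes each $p_\mu$ to $p_{\mu/\Lambda}$. So $\Lambda^{2is}A_{k,s}(\eta)$ is unitarily equivalent to
\[
\int_{k/\Lambda}^\infty\Lambda^{2is}\,\frac{c_m\,e^{-\tau\mu}}{2\mu/\Lambda}\;p_{\mu/\Lambda}\,dy\, ,
\]
where $m$ and $\mu=m+k$ are determined by $\mu\leq\Lambda y<\mu+1$.

Fix $y>0$. In the limit we have
\[
k/\Lambda\to0\, ,\qquad\mu/\Lambda\to y\, ,\qquad\tau\mu\to xy/2\, ,\qquad\nu^2/\mu\to x/(2y)\, .
\]
With $Y=\mu+\frac12$, the logarithm of the product in \eqref{prod} is $-\nu^2/Y+o(1)$, and $\Gamma(Y-is)/\Gamma(Y)\sim Y^{-is}$. Therefore
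\[
\Lambda^{2is}c_m\longrightarrow\frac{\cosh\pi s}\pi\,y^{-2is}e^{-x/(2y)}\, .
\]
The map $y\mapsto p_y$ is continuous in trace norm, and \eqref{step} with $\mu'=\Lambda y$ provides an integrable majorant. So the integral converges in trace norm to $A_{\infty,s}(x)$.

The determinants then converge for each $s$. By \eqref{dom}, their logarithms converge too, and dominated convergence applies in \eqref{Ik}. The bound by $\Phi$ passes to the limit. Finally, $A_{\infty,s}(x)\neq0$ for small $s$, so $I_\infty(x)>0$.
\end{proof}

\begin{theorem}\label{area}
Let $d\geq2$, and let $B_1,B_2$ be as in Theorem \ref{main}. Then
\[
\lim_{\eta\to1}\big(4(1-\eta)\big)^{\frac{d-1}2}\,I(B_1:B_2)=\frac2{(d-2)!}\int_0^\infty x^{d-2}I_\infty(x)\,dx\, ,
\]
and the limit is finite and positive. In the concentric case, with $\delta=b-a$ and $R=(a+b)/2$, we thus have, as $\delta/R\to0$,
\[
I(B_1:B_2)\sim\kappa_d\,\frac{|S^{d-1}|R^{d-1}}{\delta^{d-1}}\, ,\qquad
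\kappa_d=\frac1{(2\pi)^{d-1}}\int_{\RR^{d-1}}I_\infty(|q|)\,dq\, .
\]
\end{theorem}
\begin{proof}
Put $\varepsilon=2\sqrt\tau$, so that $\varepsilon^2\sim4(1-\eta)$, and put $\nu_\ell=k_\ell-\frac12$. By Lemma \ref{est}, the term $\ell=0$ of \eqref{sum} is $O(\log^2\varepsilon)$ and does not contribute to the limit. For the other terms, write
\[
\varepsilon^{d-1}\sum_{\ell\geq1}N_\ell\,I_{k_\ell}(\eta)=\int_0^\infty F_\varepsilon(x)\,dx\, .
\]
Here $F_\varepsilon(x)=\varepsilon^{d-2}N_\ell\,I_{k_\ell}(\eta)$ for $\varepsilon\nu_{\ell-1}<x\leq\varepsilon\nu_\ell$, and $F_\varepsilon(x)=0$ for $x\leq\varepsilon\nu_0$. By Lemma \ref{scaling},
\[
F_\varepsilon(x)\longrightarrow\frac2{(d-2)!}\,x^{d-2}I_\infty(x)\, ,\qquad x>0\, .
\]
The function $\Phi$ is decreasing. So Lemma \ref{est} gives, for $\varepsilon\leq1$,
\[
0\leq F_\varepsilon(x)\leq C_d\,(1+x)^{d-2}\,\Phi(x)\, .
\]
The right-hand side is integrable, because $\Phi$ decays exponentially at infinity and is $O(\log^2x)$ at zero. The first statement follows by dominated convergence.

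For the second, note that $4(1-\eta)=\delta^2/R^2$ and $|S^{d-1}|\,|S^{d-2}|=2(2\pi)^{d-1}/(d-2)!$.
\end{proof}

The coefficient $\kappa_d$ has the form predicted in \cite{CH09}, namely an integral over the momentum tangent to the boundary. The subleading terms are expected to contain the conformal anomaly for $d=3$ and the sphere free energy for $d=2$ \cite{CHMY}. They are determined by Theorem \ref{main}, but extracting them requires finer asymptotics than Lemma \ref{scaling}, and we have not done this.

\begin{thebibliography}{99}

\bibitem{ACHM}
{\sc N. Abate, H. Casini, M. Huerta, L. Martinek},
{\it Exact mutual information difference: scalar vs.\ Maxwell fields},
preprint (2025).

\bibitem{AF16}
{\sc C. Agón, T. Faulkner},
{\it Quantum corrections to holographic mutual information},
JHEP 08, 118 (2016).

\bibitem{Ar63}
{\sc H. Araki},
{\it A lattice of von Neumann algebras associated with the quantum theory of a free Bose field},
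J. Math. Phys. 4, 1343--1362 (1963).

\bibitem{Ar76}
{\sc H. Araki},
{\it Relative entropy of states of von Neumann algebras},
Publ. RIMS Kyoto Univ. 11, 809--833 (1976).

\bibitem{ACHP}
{\sc R. Arias, H. Casini, M. Huerta, D. Pontello},
{\it Entropy and modular Hamiltonian for a free chiral scalar in two intervals},
Phys. Rev. D 98, 125008 (2018).

\bibitem{BW00}
{\sc E. Basor, H. Widom},
{\it On a Toeplitz determinant identity of Borodin and Okounkov},
Integral Equations Operator Theory 37, 397--401 (2000).

\bibitem{BO00}
{\sc A. Borodin, A. Okounkov},
{\it A Fredholm determinant formula for Toeplitz determinants},
Integral Equations Operator Theory 37, 386--396 (2000).

\bibitem{BOl00}
{\sc A. Borodin, G. Olshanski},
{\it Distributions on partitions, point processes, and the hypergeometric kernel},
Comm. Math. Phys. 211, 335--358 (2000).

\bibitem{BDL07}
{\sc D. Buchholz, C. D'Antoni, R. Longo},
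{\it Nuclearity and thermal states in conformal field theory},
Comm. Math. Phys. 270, 267--293 (2007).

\bibitem{Ca13}
{\sc J. Cardy},
{\it Some results on the mutual information of disjoint regions in higher dimensions},
J. Phys. A 46, 285402 (2013).

\bibitem{CH09}
{\sc H. Casini, M. Huerta},
{\it Entanglement entropy in free quantum field theory},
J. Phys. A 42, 504007 (2009).

\bibitem{CHMY}
{\sc H. Casini, M. Huerta, R.C. Myers, A. Yale},
{\it Mutual information and the F-theorem},
JHEP 10, 003 (2015).

\bibitem{CCHL}
{\sc B. Chen, L. Chen, P.-X. Hao, J. Long},
{\it On the mutual information in conformal field theories},
JHEP 06, 096 (2017).

\bibitem{GY59}
{\sc I.M. Gelfand, A.M. Yaglom},
{\it Calculation of the amount of information about a random function contained in another such function},
Amer. Math. Soc. Transl. (2) 12, 199--246 (1959).

\bibitem{GC79}
{\sc J.S. Geronimo, K.M. Case},
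{\it Scattering theory and polynomials orthogonal on the unit circle},
J. Math. Phys. 20, 299--310 (1979).

\bibitem{GLW98}
{\sc D. Guido, R. Longo, H.-W. Wiesbrock},
{\it Extensions of conformal nets and superselection structures},
Comm. Math. Phys. 192, 217--244 (1998).

\bibitem{HL82}
{\sc P.D. Hislop, R. Longo},
{\it Modular structure of the local algebras associated with the free massless scalar field theory},
Comm. Math. Phys. 84, 71--85 (1982).

\bibitem{HSH99}
{\sc A.S. Holevo, M. Sohma, O. Hirota},
{\it Capacity of quantum Gaussian channels},
Phys. Rev. A 59, 1820--1828 (1999).

\bibitem{HS18}
{\sc S. Hollands, K. Sanders},
``Entanglement Measures and Their Properties in Quantum Field Theory'',
Springer, 2018.

\bibitem{LM24}
{\sc R. Longo, V. Morinelli},
{\it An entropy bound due to symmetries},
arXiv preprint (January 2024).

\bibitem{LM23}
{\sc R. Longo, G. Morsella},
{\it The massless modular Hamiltonian},
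Comm. Math. Phys. 400, 1181--1201 (2023).

\bibitem{LX18}
{\sc R. Longo, F. Xu},
{\it Relative entropy in CFT},
Adv. Math. 337, 139--170 (2018).

\bibitem{MR15}
{\sc M.F. Maghrebi, M.T.H. Reid},
{\it Entanglement entropy of dispersive media from thermodynamic entropy in one higher dimension},
Phys. Rev. Lett. 114, 151602 (2015).

\bibitem{OP93}
{\sc M. Ohya, D. Petz},
``Quantum Entropy and Its Use'',
Springer, 1993.

\bibitem{PBT94}
{\sc J. Palmer, M. Beatty, C.A. Tracy},
{\it Tau functions for the Dirac operator on the Poincaré disk},
Comm. Math. Phys. 165, 97--173 (1994).

\bibitem{Sh12}
{\sc N. Shiba},
{\it Entanglement entropy of two spheres},
JHEP 07, 100 (2012).

\bibitem{Xu26}
{\sc F. Xu},
{\it Mutual information and the global index for conformal nets},
arXiv:2612.01718.

\end{thebibliography}
\end{document}
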